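\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\En}{{\cal E}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Lin}{{\cal L}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vf}{{\bf f}}
\begin{document}
\title{\bf Bistability in damped sine-Gordon: the holding threshold of the ideal switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sine-Gordon line driven at one end inside its band gap has been seen in
simulations to keep a large output under a very small input. We prove this for
the weakly damped equation with a harmonic driver, at almost every admissible
frequency, and we find the input it takes. The transmitting state is held, as an
exponential attractor, above an amplitude $\beta_c\gamma$, where $\gamma$ is the
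damping and $\beta_c$ is explicit and sharp as $\gamma\to0$. Below another
multiple of $\gamma$ every solution falls to the reflecting state. We also prove
that the undamped switch is nonlinearly stable and compute its Floquet
multipliers.
\end{abstract}

\maketitle

\section{Introduction}

A nonlinear medium driven at a forbidden frequency can reflect or transmit the
same signal, depending on its history. This hysteresis was observed in
simulations of Josephson lines \cite{olsen}, and the onset of transmission is
known as nonlinear supratransmission \cite{geniet}. The basic model is
\begin{equation}\label{SG}
u_{tt}+\gamma u_t-u_{xx}+\sin u=0,\qquad 0<x<L,
\end{equation}
with one driven end and one free end,
\begin{equation}\label{bound}
u(0,t)=B\cos\Omega t,\qquad u_x(L,t)=0,\qquad 0<\Omega<1 .
\end{equation}

Khomeriki and Leon \cite{KL} described the hysteresis by means of the separable
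solutions \cite{scott} of the undamped equation. They found that the
transmitting branch reaches $B=0$, where it is a free standing wave $U(x,t)$
with non-zero output, and they named this regime the {\it ideal switch}. Their
formulas solve neither the damped equation nor, for $B\ne0$, the harmonic
condition \eqref{bound}. The stability of the transmitting state and its
survival under damping were inferred from simulations, and the input needed to
hold it was not derived.

Later work applied the effect to detectors and signal transmission
\cite{chevriaux,macias} and found a frequency dividing state \cite{tri}, again
by matching formulas to simulations or experiments. Rigorous results cover the
supratransmission threshold of a discrete Schr\"odinger lattice \cite{susanto},
the stability of the free breather on the whole line \cite{MP}, and periodic
responses of damped nonlinear wave equations to small forcing
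\cite{rothos,laurent}. The contraction arguments of the last two papers do not
reach a response which stays large as forcing and damping vanish. For such a
response, energy balance suggests a threshold, as was shown for breathers under
a uniform drive in \cite{lomdahl}. Melnikov theory justifies this balance for
finitely many degrees of freedom \cite{haller}. Here there are infinitely many
neutral modes and small divisors. Even the stability of $U$ is in question,
since on a long line the breather lattice is unstable \cite{kevrekidis}.

We shall establish three results, which to our knowledge are new. Throughout,
$T=2\pi/\Omega$, solutions have finite energy, and distances are measured in
$H^1\times L^2$ for $(u,u_t)$ unless stated otherwise.

{\bf (A)} {\it Let $\gamma=B=0$. For every $L$ the waves $U$, given by \eqref{U}
below, form a one-parameter family. Their frequency has a minimum
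$\Omega_*(L)<\pi/2L$ and takes every value in $(\Omega_*,1)$. Each of them is
orbitally stable in $H^2\times H^1$.}

{\bf (B)} {\it For every $L$ and almost every $\Omega\in(\Omega_*,1)$, the
following holds for each wave $U$ of frequency $\Omega$. Let $\nu$ be its
temporal modulus and $K$ the complete elliptic integral, and set}
\begin{equation}\label{betac}
\beta_c=\frac{I}{8\pi\Omega}\,
\cosh\frac{\pi K(\sqrt{1-\nu^2})}{2K(\nu)},\qquad
I=\int_0^T\!\!\int_0^LU_t^2\,dx\,dt .
\end{equation}
{\it Let $B=\beta\gamma$, with $\beta$ fixed and $\gamma>0$ small enough. If
$\beta>\beta_c$, the problem \eqref{SG}\eqref{bound} has two exponentially
attracting $T$-periodic solutions,}
\[
u_{\rm off}=O(\gamma),\qquad u_{\rm on}=U(x,t-\varphi_0/\Omega)+O(\gamma),
\qquad \cos\varphi_0=\beta_c/\beta .
\]
{\it The sign of $\sin\varphi_0$ is that of the derivative of the period with
respect to the energy along the family. The opposite phase gives a linearly
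unstable solution. If $\beta<\beta_c$, no $T$-periodic solution lies in a fixed
neighborhood of the orbit of $U$.}

{\bf (C)} {\it There is $c(L)>0$ such that, for all $0<\Omega<1$, $0<\gamma\le1$
and $0\le B\le c(L)\gamma$, every solution converges exponentially to a single
periodic solution of size $O(B)$.}

So an input proportional to the damping is enough for bistability, and no
transmitting state of any kind survives an input of smaller order.

The next section constructs the free waves, proves (A), and solves the
linearized equation. Section III gives the lower bounds on the input, namely (C)
and the last claim of (B). Section IV constructs the transmitting state of the
damped line, decides its stability, and evaluates the threshold for a long line.

\section{Explicit solutions}

\subsection{General expressions.}

We use the standard formulas \cite{byrd} for Jacobi functions and for the
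complete integrals $K$ and $E$, and write $\mu'=\sqrt{1-\mu^2}$. To a point of
the upper half plane,
\[
\zeta=-b+i\eta=k^2e^{2i\theta},\qquad 0<\theta<\pi/2,\qquad \mu=\sin\theta,
\]
we attach a profile and its quarter period,
\begin{equation}\label{profile}
w(x)=2k\mu\cn(kx-K(\mu),\mu),\qquad
\ell(\zeta)=\frac{K(\mu)}k=\int_0^\infty\frac{ds}{|s^2+\zeta|}.
\end{equation}
The profile is odd about $0$, even about $\ell$ and increasing in between. It
obeys
\begin{equation}\label{duffing}
w'^2=\eta^2+bw^2-\tfrac14w^4,\qquad w''=bw-\tfrac12w^3 .
\end{equation}
Let $\tilde w(t)$ be the profile attached to $\zeta+1$, with parameters
$(\omega,\nu)$ in place of $(k,\mu)$, and set
\begin{equation}\label{U}
U(x,t)=4\arctan\frac{w(x)\tilde w(t)}{2\eta},\qquad
L=\ell(\zeta),\qquad T=4\ell(\zeta+1).
\end{equation}
For $g=w\tilde w/2\eta$ and $\delta=w^2-\tilde w^2$, equations \eqref{duffing}
give $g_{tt}-g_{xx}=g(\delta/2-1)$ and $g_t^2-g_x^2=\delta(1+g^2)/4-g^2$. Hence
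\[
(1+g^2)(g_{tt}-g_{xx})-2g(g_t^2-g_x^2)+g(1-g^2)=0,
\]
which is \eqref{SG} with $\gamma=0$. Also $U(0,t)=U_x(L,t)=0$. This is the ideal
switch of \cite{KL}. Its output amplitude is $4\arctan A$ with
$A^2=\mu\nu/\mu'\nu'$, and
\begin{equation}\label{traces}
U(x,0)=0,\qquad U_t(x,0)=2w(x),\qquad U_x(0,t)=2\tilde w(t).
\end{equation}

Functions obeying the homogeneous boundary conditions will be extended oddly
about $0$ and evenly about $L$, which makes them $4L$-periodic. We call them
{\it regular} when the extension is $C^\infty$. The energy space $\Hs$ consists
of the pairs $V=(v,p)\in H^1\times L^2$ with $v(0)=0$, normed by
$\|V\|^2=\int_0^L(|v'|^2+|p|^2)$.

\subsection{Frequency range.}

At fixed $L$ we have $k=K(\mu)/L$, so the waves depend analytically on
$\mu\in(0,1)$. The energy $\En=\int_0^L(\frac12u_t^2+\frac12u_x^2+1-\cos u)$ of
$U$ and the coefficient $b$ are
\[
\En=2\int_0^Lw^2=\frac{8K(E-\mu'^2K)}L,\qquad b=\frac{(2\mu^2-1)K^2}{L^2}.
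\]
Since $(E-\mu'^2K)_\mu=\mu K$ and $0<K_\mu\le\mu K/\mu'^2$, we have
\begin{equation}\label{mono}
\En_\mu>0,\qquad b_\mu>0 .
\end{equation}

As $\mu\to0$ the frequency tends to $\sqrt{1+\pi^2/4L^2}>1$. As $\mu\to1$ we
have $k\to\infty$ and $\omega\sim k$, and
$\eta=2k^2\mu\mu'=2\omega^2\nu\nu'$ gives $\nu'\sim\mu'$. Hence $T\to4L$.
Moreover
\[
\frac{\partial\ell}{\partial\re\zeta}=\frac{K-2E}{2k^3}
\]
is then positive on the whole segment $[\zeta,\zeta+1]$, so $T>4L$ for $\mu$
near $1$. The frequency thus tends to $\pi/2L$ from below and has an interior
minimum $\Omega_*<\pi/2L$. It takes all values in $(\Omega_*,1)$, and those in
$(\Omega_*,\pi/2L)$ at least twice. The lowest switching frequency, attributed
in \cite{KL} to the limit $\mu\to1$, is therefore a fold at finite energy.

\subsection{Stability of the free wave.}

We use a higher conservation law, as was done for the breather on the line in
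\cite{AMP}. With $\partial_\pm=\partial_x\pm\partial_t$, the undamped equation
reads $\partial_+\partial_-u=\sin u$ and implies
\[
\partial_\mp\big[(\partial_\pm^2u)^2-\tfrac14(\partial_\pm u)^4\big]
=\partial_\pm\big[(\partial_\pm u)^2\cos u\big].
\]
Adding the two laws shows that
\[
{\cal F}=\int_0^L\Big[\tfrac18(2u_{xx}-\sin u)^2+\tfrac12u_{xt}^2
-\tfrac1{32}(u_x^4+6u_x^2u_t^2+u_t^4)+\tfrac18(u_x^2+u_t^2)\cos u\Big]dx
\]
is conserved for regular solutions. By density it is conserved for data whose
extension lies in $H^2\times H^1$, which is the space meant in (A).

Expand ${\cal F}+(b-\frac14)\En$ at $(u,u_t)=(v,2w+p)$. The linear term vanishes
by \eqref{duffing}, and the quadratic term is
\begin{equation}\label{hess}
\tfrac12\big[Q_3(v')+Q_1(v)+Q_3(p)\big],\qquad
Q_j(y)=\int_0^L\big[y'^2+(b-\tfrac j2w^2)y^2\big].
\end{equation}
These forms are familiar from cnoidal waves of the nonlinear Schr\"odinger
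equation \cite{GLT}. The function $w$ is a positive zero mode of $Q_1$ on
$\{y(0)=0\}$, and $w'$ is a positive zero mode of $Q_3$ on $\{y(L)=0\}$. Each
form is therefore non-negative on that space and vanishes only on multiples of
its zero mode. It follows that $Q_3(v')+Q_1(v)$ is coercive in $H^2$ on
$\int wv=0$, and that $Q_3$ is positive definite on functions vanishing at both
ends.

Differentiating \eqref{duffing} in $\mu$ gives $Q_3(w_\mu,p)=-b_\mu\int wp$
whenever $p(0)=0$. In particular $Q_3(w_\mu)<0$ by \eqref{mono}. Suppose that
$p\ne0$, $\int wp=0$ and $Q_3(p)\le0$. Then $Q_3\le0$ on the plane spanned by
$p$ and $w_\mu$. This is impossible, as the plane contains a non-zero function
vanishing at both ends. So $Q_3$ is positive definite on $\int wp=0$, and
coercive there by compactness.

Let $\En_0$ be the energy of $U$ and take $C$ large. The conserved quantity
\[
{\cal V}={\cal F}+(b-\tfrac14)\En+C(\En-\En_0)^2
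\]
adds $4C(\int wp)^2$ to \eqref{hess}. On the hyperplane $\Sigma=\{\int wu=0\}$,
near the point $(0,2w)$, the difference ${\cal V}-{\cal V}(0,2w)$ is thus
comparable to the squared distance from that point. The orbit of $U$ crosses
$\Sigma$ transversally there, since $\int wU_t=2\int w^2$. A solution starting
at a small distance $\epsilon$ from the orbit meets $\Sigma$ within
$O(\epsilon)$ of $(0,2w)$, and returns after a time close to $T$. By induction,
conservation of ${\cal V}$ keeps all returns within the same $O(\epsilon)$.
Continuous dependence covers the times in between, and (A) is proved.

\subsection{Floquet solutions.}

We now solve
\begin{equation}\label{lin}
\Lin v\equiv v_{tt}-v_{xx}+v\cos U=0,\qquad v(0,t)=v_x(L,t)=0 .
\end{equation}
Let $M$ be its evolution operator on $\Hs$ from $t=0$ to $t=T$. It preserves the
bilinear form $\sigma((v,p),(\tilde v,\tilde p))=\int_0^L(v\tilde p-p\tilde v)$.
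The solutions $U_t$ and $\partial U/\partial\En$ (at fixed $L$) have the regular
data $\ve=(2w,0)$ and $\vf=(0,2w_\En)$. With $T_\En=dT/d\En$,
\begin{equation}\label{jordan}
M\ve=\ve,\qquad M\vf=\vf-T_\En\,\ve,\qquad \sigma(\ve,\vf)=1 .
\end{equation}

The other modes come from the squared eigenfunction method
\cite{EFM,deconinck}, which we use in vector form. For $\kappa>0$ and
$\varpi=\sqrt{1+\kappa^2}$, the sine-Gordon equation for $U$ is the
compatibility condition of
\begin{equation}\label{lax}
{\bf S}_x=\Big(\kappa\cos\tfrac U2,\ \varpi\sin\tfrac U2,\ -\tfrac12U_t\Big)
\times{\bf S},\qquad
{\bf S}_t=\Big(\varpi\cos\tfrac U2,\ \kappa\sin\tfrac U2,\ -\tfrac12U_x\Big)
\times{\bf S}.
\end{equation}
Differentiating once more gives $\Lin S_3=0$. By \eqref{traces}, at $t=0$ we
have $\partial_tS_3=\varpi S_2$ and
\begin{equation}\label{sys}
S_1'=wS_2,\qquad S_2'=-wS_1-\kappa S_3,\qquad S_3'=\kappa S_2 .
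\end{equation}
On the line $x=0$ the time equation is this same system, with
$(\tilde w,\varpi,\zeta+1)$ in place of $(w,\kappa,\zeta)$.

One solution of \eqref{sys} is
\[
{\bf N}=(\tfrac12w^2-b-\kappa^2,\ w',\ \kappa w),\qquad
\rho\equiv|{\bf N}|=|\kappa^2-\zeta| .
\]
Put $D=w'^2+\kappa^2w^2=\rho^2-N_1^2>0$. The unit vectors
\[
{\bf a}_1=\frac{(0,\,-\kappa w,\,w')}{\sqrt D},\qquad
{\bf a}_2=\frac{(D,\,-N_1w',\,-N_1\kappa w)}{\rho\sqrt D}
\]
are orthogonal to ${\bf N}$ and to each other. As \eqref{sys} preserves scalar
products, solutions orthogonal to ${\bf N}$ rotate in this frame. The first
equation of \eqref{sys} fixes the rate, and we obtain the solution
\begin{equation}\label{S}
{\bf S}=({\bf a}_1+i{\bf a}_2)\,e^{i\chi},\qquad
\chi(x)=\int_0^x\frac{\rho\kappa w^2}{D}.
\end{equation}
We denote the angle $\chi(\ell)$ by $\Phi(\kappa,\zeta)$.

To evaluate it, let $\psi=\arg(w'+i\kappa w)$, which goes from $0$ to $\pi/2$ on
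$[0,\ell]$. From $\psi'=\kappa+\kappa w^2N_1/D$ we get
\begin{equation}\label{chipsi}
\chi'\pm\psi'=\pm\kappa+\frac{\kappa w^2}{\rho\mp N_1}.
\end{equation}
As $\kappa\to0$, $\rho+N_1$ stays bounded away from zero, so the lower sign
gives $\Phi\to\pi/2$. Next, the relations $D'=-2ww'N_1$,
$w''=-w(N_1+\kappa^2)$ and $\rho\rho_\kappa=2\kappa(\kappa^2+b)$ yield
\[
\rho\,\partial_\kappa\chi'
=\frac{w^2[\rho^2+2\kappa^2(\kappa^2+b)]}D-\frac{2\rho^2\kappa^2w^4}{D^2}
=-N_1+\Big(\frac{ww'N_1}D\Big)' .
\]
Integrating over $[0,\ell]$ and then in $\kappa$, we find
\begin{equation}\label{Phi}
\Phi(\kappa,\zeta)=\frac\pi2+
\int_0^\kappa\frac{\ell s^2+k(K-2E)}{|s^2-\zeta|}\,ds .
\end{equation}
The integrand changes sign at most once and tends to $\ell$. For each $n\ge1$
the equations
\begin{equation}\label{mult}
\Phi(\kappa_n,\zeta)=n\pi,\qquad
\Theta_n=4\,\Phi\big(\sqrt{1+\kappa_n^2},\,\zeta+1\big),\qquad
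\lambda_n=e^{i\Theta_n}
\end{equation}
therefore define a unique, simple root $\kappa_n$, and an angle $\Theta_n$ which
is analytic in $\mu$.

Take $\kappa=\kappa_n$ and extend \eqref{S} to all $t$ by \eqref{lax}. The
vector ${\bf S}(0,0)$ is unchanged by the substitution
$(\kappa,\zeta)\to(\varpi,\zeta+1)$. So ${\bf S}(0,t)$ is again given by
\eqref{S}, and ${\bf S}(0,T)=\lambda_n{\bf S}(0,0)$. By uniqueness for
\eqref{lax}, ${\bf S}(x,t+T)=\lambda_n{\bf S}(x,t)$. In the same way,
$U(x+2L,t)=-U(x,t)$ and $\Phi=n\pi$ give
${\bf S}(x+2L,t)={\rm diag}(1,-1,-1)\,{\bf S}(x,t)$. Hence
$[S_3(x,t)-S_3(-x,t)]/2i\kappa_n$ is a regular solution of \eqref{lin}. Its
initial value is
\[
V_n=\frac1{\kappa_n}\big(\im S_3,\ -i\varpi_n\re S_2\big),\qquad
MV_n=\lambda_nV_n ,
\]
and $V_n\ne0$ because $S_2(L,0)=\pm1$. We set $V_{-n}=\bar V_n$,
$\Theta_{-n}=-\Theta_n$ and $\lambda_{-n}=\bar\lambda_n$.

\subsection{Nonresonance.}

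We call the wave {\it nonresonant} if
\begin{equation}\label{NR}
T_\En\ne0,\qquad
\lambda_n\ne\lambda_{n'}\ \ (n\ne n'\text{ in }{\mathbb Z}\setminus\{0\}),\qquad
\inf_{n\ge1}n^2|\lambda_n-1|>0 .
\end{equation}
For every $L$ this holds for almost every $\mu$, as we now show. The first
condition fails only at isolated points, since $T$ is analytic and not constant.

For the second, put $q_n=(n+\frac12)\pi/L$ and $\Omega_n=\sqrt{1+q_n^2}$. As
$\mu\to0$ both profiles tend to zero, and the upper sign of \eqref{chipsi} gives
$\Phi\to\kappa L-\pi/2$ locally uniformly for $\kappa>q_0$. Thus
$\kappa_n\to q_n$, and the same argument at $\zeta+1$ gives
$\Theta_n/2\pi\to\Omega_n/\Omega_0-1$. As $\mu\to1$ the integrand of \eqref{Phi}
tends to $L$ uniformly in $s$, both at $\zeta$ and at $\zeta+1$. Thus
$\kappa_n\to q_{n-1}$ and $\Theta_n/2\pi\to1+\Omega_{n-1}/q_0$. The increment of
$\Theta_n/2\pi$ along the family is therefore
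\[
\delta_n=2+\Omega_{n-1}/q_0-\Omega_n/\Omega_0 .
\]
We have $\delta_1>0$ because $\Omega_0>q_0$ and $\Omega_1<3\Omega_0$. The
sequence increases strictly, because for $q\ge q_0$ the slope of
$\sqrt{1+q^2}$ lies in $[q_0/\Omega_0,1)$. So none of the analytic functions
$\Theta_n-\Theta_{n'}$ is constant, and the second condition fails on a countable
set at most. Note that it implies $\lambda_n\ne1$.

For the third, restrict $\mu$ to a compact interval where $T_\mu\ne0$, and write
$\Phi=\kappa\ell+\Psi$. The integrand of \eqref{Phi} minus $\ell$ is
$O((1+s)^{-2})$, and so is its gradient in $\zeta$. Thus $\Psi$ and
$\nabla_\zeta\Psi$ are bounded, and $\Psi_\kappa=O(\kappa^{-2})$.
Differentiating \eqref{mult} at fixed $L$ gives
\[
\partial_\mu\kappa_n=O(1),\qquad \partial_\mu\Theta_n=q_nT_\mu+O(1).
\]
For large $n$, the set where $|\lambda_n-1|<n^{-2}$ then consists of $O(n)$
intervals of length $O(n^{-3})$. By the Borel--Cantelli lemma, almost every
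$\mu$ lies in only finitely many of these sets.

Finally, the smooth map $\mu\mapsto\Omega$ sends null sets to null sets. Hence
{\it for almost every $\Omega$, all waves of frequency $\Omega$ are
nonresonant.} These are the frequencies meant in (B), and we assume \eqref{NR}
from now on.

\subsection{Completeness.}

For large $\kappa$, \eqref{S} and \eqref{chipsi} show that $S_3$ and $-iS_2$
equal $e^{i(\chi+\psi)}+O(\kappa^{-2})$ on $[0,L]$, with
$\chi+\psi=\kappa x+O(1/\kappa)$. Hence $\kappa_n=q_n+O(1/n)$ and
\begin{equation}\label{asym}
\big\|V_n-(q_n^{-1}\sin q_nx,\ i\sin q_nx)\big\|=O(1/n),\qquad
s_n\equiv\sigma(V_n,V_{-n})\sim-iL/q_n .
\end{equation}
The comparison vectors for $n\ge0$, with their conjugates, form an orthogonal
basis of the complexified $\Hs$, all of the same norm. The map
\[
J:\ (a_1,a_2,z)\mapsto a_1\ve+a_2\vf+\sum_{n\ne0}z_nV_n
\]
from ${\mathbb C}^2\oplus\ell^2$ to $\Hs$ is thus an isomorphism plus a
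Hilbert--Schmidt operator, so it is Fredholm of index zero. We have
$MJ=J\hat M$, where $\hat M$ is the Jordan block \eqref{jordan} together with
$\Lambda={\rm diag}(\lambda_n)$. A non-zero kernel of $J$ would be finite
dimensional and invariant, so it would contain an eigenvector of $\hat M$. By
\eqref{NR} this would mean $\ve=0$ or $V_n=0$ for some $n$. Therefore $J$ is an
isomorphism: {\it the Floquet multipliers are $1$ and the numbers
$\lambda_{\pm n}$ of \eqref{mult}, and the modes form a Riesz basis.}

Invariance of $\sigma$ shows that $V_n$ is $\sigma$-orthogonal to every basis
vector except $V_{-n}$. So $s_n\ne0$, and the coordinates of a vector $V$ are
$z_n=\sigma(V,V_{-n})/s_n$.

{\it A vector is regular if and only if $z_n$ decays faster than any power of
$n$.} Sufficiency holds because, by \eqref{sys}, the $j$-th derivative of
${\bf S}$ is $O(\kappa^j)$. For necessity, use \eqref{sys} and
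${\bf S}\cdot{\bf N}=0$ to write
\[
\kappa S_2=S_3',\qquad \kappa S_3=-S_2'-wS_1,\qquad
\kappa^2S_1=(\tfrac12w^2-b)S_1+w'S_2+\kappa wS_3 .
\]
At $\kappa=\kappa_n$ the vector ${\bf S}$ is $4L$-periodic and uniformly
bounded. Suppose $\int_0^{4L}y\,{\bf S}\,dx=O(n^{-j})$ for every smooth periodic
$y$. Integration by parts in the three identities gives the same statement with
$j+1$. It therefore holds for all $j$, and \eqref{asym} gives the decay of
$z_n$.

\section{Bistability thresholds}

\subsection{Reflecting state.}

In this subsection $0<\gamma\le1$, and the constants $c,C$ depend only on $L$.
The linear response to the driver is
\[
u_{\rm lin}=B\re\Big[e^{i\Omega t}\,\frac{\cosh\xi(L-x)}{\cosh\xi L}\Big],
\qquad \xi^2=1-\Omega^2+i\gamma\Omega .
\]
It is bounded by $CB$, since $\cosh\xi L$ vanishes only for $\xi^2<0$. The
difference $r=u-u_{\rm lin}$ has homogeneous boundary values and solves
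\[
r_{tt}+\gamma r_t-r_{xx}+r=u-\sin u .
\]
The left side generates a semigroup on $\Hs$ of norm at most $Ce^{-\gamma t/2}$.
Consider Duhamel's formula from $t=-\infty$ on the $T$-periodic functions of
norm at most $B$. It defines a map of size $CB^3/\gamma$ and Lipschitz constant
$CB^2/\gamma$. For $B^2\le c\gamma$ we obtain a periodic solution
\begin{equation}\label{off}
u_{\rm off}=u_{\rm lin}+O(B^3/\gamma).
\end{equation}
It attracts its neighbors exponentially, by the same Lipschitz bound and
Gronwall's lemma. This covers $B=\beta\gamma$ for any fixed $\beta$ and small
$\gamma$.

To prove (C), let ${\cal A}=-\partial_x^2$ with the homogeneous boundary
conditions, and $G(r)=r+{\cal A}^{-1}\sin r$. The only zero of $G$ is $r=0$.
Indeed a static solution satisfies
$\frac12r'^2+\cos r=1+\frac12r'(0)^2$, so $r'(L)=0$ forces $r'(0)=0$. Moreover
\begin{equation}\label{coer}
c\|r\|_{H^1}\le\|G(r)\|_{H^1}\le C\|r\|_{H^1}.
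\end{equation}
The upper bound is clear. The lower bound holds for small $r$ because
$\int G(r)'r'=\int(r'^2+r\sin r)$, and for large $r$ because
${\cal A}^{-1}\sin r$ is bounded. In between, a sequence with $G(r_j)\to0$ would
by compactness have a non-zero static solution as a limit point.

Now let $u$ be any solution and $r=u-u_{\rm off}$. Then
\[
r_{tt}+\gamma r_t+{\cal A}G(r)=g,\qquad
|g|=|\sin r+\sin u_{\rm off}-\sin(u_{\rm off}+r)|\le CB|r| .
\]
We use a modified energy of the type of \cite{haraux},
${\cal G}=\En(r,r_t)+\epsilon\gamma\int r_tG(r)$. For small
$\epsilon=\epsilon(L)$ it is comparable to $\|(r,r_t)\|^2$. Its derivative is
\[
\dot{\cal G}=\int(gr_t-\gamma r_t^2)+\epsilon\gamma\int
\big[r_t^2+r_t{\cal A}^{-1}(r_t\cos r)-G_x^2-\gamma r_tG+gG\big].
\]
For small $\epsilon$, \eqref{coer} gives
$\dot{\cal G}\le-(c\gamma-CB)\|(r,r_t)\|^2$. This proves (C).

\subsection{Holding threshold.}

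Return to $B=\beta\gamma$, and shift the time so that the driver reads
\[
u(0,t)=\gamma h(t),\qquad h(t)=\beta\cos(\Omega t+\varphi).
\]
The Fourier series of $\cn$ and \eqref{traces} give
\begin{equation}\label{fourier}
U_x(0,t)=8\Omega\sum_{j=1,3,\dots}
\frac{\cos j(\Omega t-\pi/2)}{\cosh[\,j\pi K(\nu')/2K(\nu)]}.
\end{equation}
With the definition \eqref{betac}, it follows that
\begin{equation}\label{work}
\int_0^Th(t)\,U_{xt}(0,t)\,dt=I\,\frac{\beta}{\beta_c}\cos\varphi .
\end{equation}

Let $u$ be a $T$-periodic solution, and let $\iint$ denote integration over
$[0,L]\times[0,T]$. The energy identity for $u-\gamma h$, divided by $\gamma$,
reads
\[
\iint u_t^2=\iint(h'\sin u-h''u_t+\gamma h'u_t).
\]
Suppose that such solutions approach the orbit of $U$ along a sequence
$\gamma\to0$. After a time shift and passage to a subsequence, $\varphi$
converges, and $u\to U$ over one period by continuous dependence. In the limit
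\[
I=\iint h'(U_{tt}+\sin U)=\iint h'U_{xx}=\int_0^Th\,U_{xt}(0,t)\,dt .
\]
By \eqref{work} this is
\begin{equation}\label{balance}
\beta\cos\varphi=\beta_c ,
\end{equation}
which is impossible for $\beta<\beta_c$. The last claim of (B) follows. This
argument does not use \eqref{NR}.

\section{The damped switch}

We now fix $\beta>\beta_c$ and one of the two solutions $\varphi_0$ of
\eqref{balance}. Constants may depend on $U$ and $\beta$, but not on $\gamma$.
We first build an accurate approximate solution, and then let the weak damping
absorb the error, a strategy known from dissipative KAM theory \cite{calleja}.
The main difficulty is that the driver changes the linearized dynamics at order
$\gamma$, which is also the size of the damping.

\subsection{Damping and boundary driving.}

Let $g(x,t)$ on $[0,L]\times{\mathbb R}$ and $h(t)$ be arbitrary real, smooth,
$T$-periodic functions. We claim that {\it the problem
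\begin{equation}\label{inh}
\Lin v=g,\qquad v(0,t)=h(t),\qquad v_x(L,t)=0
\end{equation}
has a real smooth solution such that}
\begin{equation}\label{jump}
(v,v_t)\big|_{t=0}^{t=T}=m[g,h]\,\vf,\qquad
m[g,h]=\iint gU_t+\int_0^Th\,U_{xt}(0,t)\,dt .
\end{equation}
{\it A periodic solution exists if and only if $m[g,h]=0$.}

For any solution, Green's formula gives
\[
\frac d{dt}\int_0^L(U_tv_t-U_{tt}v)\,dx=\int_0^LgU_t\,dx+h\,U_{xt}(0,t).
\]
So the $\vf$-coordinate of the increment of $(v,v_t)$ is always $m[g,h]$, and it
remains to cancel the other coordinates.

The equation $v_{xx}=v_{tt}+v\cos U-g$ determines a formal Taylor series in $x$
from the values $(v,v_x)=(h,0)$ at $x=0$, and another from $(0,0)$ at $x=L$.
Their coefficients are smooth and periodic in $t$. By Borel's lemma some smooth
periodic function has these two series. After subtracting it, we may assume that
$h=0$ and that $g$ vanishes to infinite order at both ends. The solution with
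zero initial data is then regular. Its value at $t=T$ is
$a_1\ve+a_2\vf+\sum z_nV_n$, with $z_n$ rapidly decreasing. Add to it the
solution of \eqref{lin} with the real data
\[
\frac{a_1}{T_\En}\,\vf+\sum_{n\ne0}\frac{z_n}{1-\lambda_n}\,V_n ,
\]
which are regular by \eqref{NR}. The increment becomes $a_2\vf$, which proves
the claim.

Now insert $U+\gamma u_1+\gamma^2u_2+\gamma^3u_3$ in \eqref{SG}, with the driver
phase $\varphi=\varphi_0+\gamma\varphi_1+\gamma^2\varphi_2$. At first order
\begin{equation}\label{u1}
\Lin u_1=-U_t,\qquad u_1(0,t)=h_1(t)\equiv\beta\cos(\Omega t+\varphi_0).
\end{equation}
Here $m[-U_t,h_1]=0$ by \eqref{work} and \eqref{balance}, so $u_1$ can be taken
periodic. At order $j=2,3$ we meet a problem \eqref{inh} whose source is already
known. Its boundary value is $-\varphi_{j-1}\beta\sin(\Omega t+\varphi_0)$ plus
known terms. The coefficient of $\varphi_{j-1}$ in $m$ is
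$-I\tan\varphi_0\ne0$, so one choice of $\varphi_{j-1}$ gives a smooth periodic
$u_j$. Last, we add the $O(\gamma^4)$ Taylor remainder of the driver as a
function of $t$ alone. We obtain a smooth periodic function
\[
u_a=U+\gamma u_1+O(\gamma^2)
\]
which satisfies the boundary conditions exactly, and \eqref{SG} up to
$O(\gamma^4)$.

One more number will be needed. The time derivative of \eqref{u1} is
$\Lin\,\partial_tu_1=u_1U_t\sin U-U_{tt}$, with boundary value $h_1'$. Since
$\partial_tu_1$ is periodic, the corresponding $m$ vanishes. With \eqref{work}
this gives
\begin{equation}\label{m}
m_0\equiv\iint u_1U_t^2\sin U=-\int_0^Th_1'\,U_{xt}(0,t)\,dt
=\Omega I\tan\varphi_0 .
\end{equation}

\subsection{Multipliers of the driven wave.}

Linearize \eqref{SG} at $u_a$ and write the perturbation as
$r=e^{-\gamma t/2}y$. Then
\begin{equation}\label{y}
y_{tt}-y_{xx}+(\cos u_a-\gamma^2/4)\,y=0 .
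\end{equation}
Let $M_\gamma$ be the evolution operator of \eqref{y} over one period. It is
real and preserves $\sigma$. Duhamel's formula gives
$M_\gamma=M+\gamma M_1+O(\gamma^2)$ in operator norm. The operator $M_1$ is
compact, because the map $(v,p)\mapsto(0,vu_1\sin U)$ is compact on $\Hs$,
uniformly in $t$. We bring $M_\gamma$ close to diagonal form in three steps.

{\it First step: the phase mode.} Let $y_1$ be the solution \eqref{jump} for
$g=u_1U_t\sin U$ and $h=0$. Then $U_t+\gamma y_1$ solves \eqref{y} up to
$O(\gamma^2)$. Its initial value $\ve_\gamma$ therefore obeys
$M_\gamma\ve_\gamma=\ve_\gamma+\gamma m_0\vf+O(\gamma^2)$. We pass to the basis
\[
\ve_\gamma,\qquad \vf_\gamma=\vf/\sigma(\ve_\gamma,\vf),\qquad
V_n-\sigma(\ve_\gamma,V_n)\,\vf_\gamma .
\]
This change is real, smooth in $\gamma$, and preserves $\sigma$. It differs from
the identity by $O(\gamma)$ and by an operator of finite rank. All the above
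properties of $M_\gamma$ are kept, so we may assume
\[
M_\gamma\ve=\ve+\gamma m_0\vf+O(\gamma^2).
\]
This is the first column of $M_\gamma$ in the coordinates $(a_1,a_2,z)$. It also
gives the second row. Indeed $a_2=\sigma(\ve,V)$, and invariance of $\sigma$
implies
\[
\sigma(\ve,M_\gamma V)=\sigma(\ve,V)-\gamma m_0\,\sigma(\vf,MV)
+O(\gamma^2\|V\|).
\]
Thus, with a compact operator $Z$ independent of $\gamma$,
\[
M_\gamma=\begin{pmatrix}
1&-T_\En+O(\gamma)&O(\gamma)\\
\gamma m_0&1-\gamma m_0T_\En&0\\
0&O(\gamma)&\Lambda+\gamma Z\end{pmatrix}+O(\gamma^2).
\]

{\it Second step: scaling.} Put $a_2=\gamma^{1/2}\hat a_2$ and
$z=\gamma^{1/4}\hat z$. The matrix becomes
\[
F_\gamma\oplus(\Lambda+\gamma Z)+O(\gamma^{5/4}),\qquad
F_\gamma=\begin{pmatrix}1&-\sqrt\gamma\,T_\En\\
\sqrt\gamma\,m_0&1-\gamma m_0T_\En\end{pmatrix}.
\]
The block $F_\gamma$ has determinant $1$ and trace $2-\gamma m_0T_\En$. Its
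eigenvalues have modulus one if $m_0T_\En>0$. If $m_0T_\En<0$ they are
\begin{equation}\label{saddle}
1\pm\sqrt{\gamma|m_0T_\En|}+O(\gamma).
\end{equation}
The matrix $(F_\gamma-1)/\sqrt\gamma$ tends to one with distinct eigenvalues. So
$F_\gamma$ is diagonalized by a matrix which stays bounded, together with its
inverse.

{\it Third step: the other modes.} Since $Z$ is compact, there is $N$ such that
its truncation to $|n|,|n'|\le N$ differs from it by at most $T/20$ in norm.
Let $Y_{nn'}=Z_{nn'}/(\lambda_{n'}-\lambda_n)$ for $n\ne n'$ in this range, and
$Y_{nn'}=0$ otherwise. In $(1+\gamma Y)^{-1}(\Lambda+\gamma Z)(1+\gamma Y)$ the
off-diagonal part of the truncation cancels at order $\gamma$. For the diagonal
part, the term of order $\gamma$ in $\sigma(M_\gamma V_n,M_\gamma V_{-n})=s_n$ is
\[
s_n\big(\bar\lambda_nZ_{nn}+\lambda_n\overline{Z_{nn}}\big)=0 .
\]
Hence $|\lambda_n+\gamma Z_{nn}|=1+O(\gamma^2)$.

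Let $|\cdot|_\gamma$ be the $\ell^2$ norm in the final coordinates. For small
$\gamma$ we have shown that
\begin{equation}\label{normal}
c\|V\|\le|V|_\gamma\le C\gamma^{-1/2}\|V\|,\qquad
|M_\gamma-\Delta_\gamma|_\gamma\le\gamma T/10 ,
\end{equation}
where $\Delta_\gamma$ is diagonal. All its entries have modulus one, except for
the pair \eqref{saddle} when $m_0T_\En<0$.

\subsection{Proof of bistability.}

Write a solution of the full problem as $u=u_a+r$, and let $\Pi$ be the map
which advances $R=(r,r_t+\gamma r/2)\in\Hs$ by one period. The nonlinearity is
smooth from $H^1$ to $L^2$ with bounded derivatives, and $u_a$ solves the
equation up to $O(\gamma^4)$. Hence, for $\|R\|\le1$,
\[
\|\Pi(0)\|\le C\gamma^4,\qquad
\|\Pi'(R)-e^{-\gamma T/2}M_\gamma\|\le C(\|R\|+\gamma^4).
\]
On the ball $|R|_\gamma\le\gamma^2$, the bounds \eqref{normal} turn these into
\begin{equation}\label{Pi}
|\Pi(0)|_\gamma\le C\gamma^{7/2},\qquad
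|\Pi'(R)-e^{-\gamma T/2}M_\gamma|_\gamma\le C\gamma^{3/2}.
\end{equation}

For either sign of $m_0T_\En$, the entries of $1-e^{-\gamma T/2}\Delta_\gamma$
have modulus at least $1-e^{-\gamma T/2}$. By \eqref{normal}, the real operator
${\cal R}=(1-e^{-\gamma T/2}M_\gamma)^{-1}$ exists and
$|{\cal R}|_\gamma\le C/\gamma$. The map $R\mapsto R+{\cal R}(\Pi(R)-R)$ has
derivative ${\cal R}(\Pi'-e^{-\gamma T/2}M_\gamma)=O(\gamma^{1/2})$ on the ball,
and it moves the center by $O(\gamma^{5/2})$. It is thus a contraction of the
ball. Its fixed point gives an exact $T$-periodic solution
$u=u_a+O(\gamma^{5/2})$.

By \eqref{m} and $\cos\varphi_0>0$, the sign of $m_0T_\En$ is that of
$T_\En\sin\varphi_0$. If it is positive, then throughout the ball
\[
|\Pi'(R)|_\gamma\le e^{-\gamma T/2}(1+\gamma T/10)+C\gamma^{3/2}
\le e^{-\gamma T/3}.
\]
The periodic solution then attracts all data within a distance $c\gamma^{5/2}$,
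at the rate $e^{-\gamma t/3}$. After undoing the time shift, this is
$u_{\rm on}$.

If the sign is negative, we use $\Pi'=\Delta_\gamma+O(\gamma)$ at the fixed
point. The larger entry \eqref{saddle} lies at a distance of order
$\sqrt\gamma$ from all the others. It therefore persists as an eigenvalue of
$\Pi'$ up to $O(\gamma)$, outside the unit circle, and the solution is linearly
unstable. Together with Section III, this completes the proof of (B).

\subsection{Energetic considerations.}

The mean power taken from the driver is $P=\gamma T^{-1}\iint u_t^2$. In the
transmitting state it equals $\gamma I/T+O(\gamma^2)$. In the reflecting state
it is of order $\gamma B^2$, by \eqref{off}. At fixed $\beta>\beta_c$ the ratio
of the two powers thus grows like $\gamma^{-2}$.

For a long line the threshold becomes elementary. Fix $\Omega$ and put
$k_0=\sqrt{1-\Omega^2}$. Near $\zeta=-k_0^2$ the function $\ell(\zeta+1)$ is
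smooth, even in $\eta$, and has a non-zero derivative in $b$. The condition
$4\ell(\zeta+1)=T$ therefore defines a branch $b=k_0^2+O(\eta^2)$, along which
$L\to\infty$ as $\eta\to0$. From $K(\mu)=\ln(4/\mu')+o(1)$ and
$\eta=2k^2\mu\mu'=2\omega^2\nu\nu'$ we get
\[
\eta\sim8k_0^2e^{-k_0L},\qquad
\cosh\frac{\pi K(\nu')}{2K(\nu)}\sim\frac2\nu\sim
\frac{\Omega^2e^{k_0L}}{2k_0^2}.
\]
The wave tends to the half breather
$4\arctan[(k_0/\Omega)\sin\Omega t\,\sech k_0(L-x)]$, for which direct
integration gives $I=16\pi\arccos\Omega$. The convergence of $I$ is dominated,
since $|U_t|\le Cw$ and $\cn y\le\sech y$ on $[0,K]$. On this branch, therefore,
\begin{equation}\label{long}
\beta_c\sim\frac{\Omega\arccos\Omega}{1-\Omega^2}\;e^{L\sqrt{1-\Omega^2}},
\qquad L\to\infty .
\end{equation}

For the values $L=4.1$, $\Omega=0.5$, $\gamma=0.01$ used in \cite{KL}, formula
\eqref{long} gives $\gamma\beta_c\approx0.24$. This is compatible with the
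locked state shown there for $B=0.3$. It exceeds the value $0.1$ also quoted
there, which would conflict with it if the same parameters and a permanent state
are meant. As our result is asymptotic in $\gamma$, we only record the
difference.

\section{Comments and conclusion.}

Two consequences come at no extra cost. First, for almost every $\Omega$ between
$\Omega_*$ and $\min(1,\pi/2L)$ there are two nonresonant waves of different
energies. Above both thresholds the line then has at least three attractors with
the period of the driver. This range is non-empty whenever $L\ge\pi/2$. Second,
the driver enters the construction of $u_{\rm on}$ only through \eqref{work}. By
\eqref{fourier}, a driver of frequency $j\Omega$ with $j$ odd holds the same
wave as an attractor when $\beta$ exceeds
$I\cosh[\,j\pi K(\nu')/2K(\nu)]/(8\pi j\Omega)$. This gives frequency division
by an odd number, as observed in \cite{tri}.

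Some questions remain open. We have no explicit bound on how small $\gamma$ must
be, and we have not treated the null set of resonant frequencies. The constant
$\beta_c$ is sharp for states close to $U$, but other attractors are not
excluded between $c(L)\gamma$ and $\beta_c\gamma$. Nor have we shown that a
given ramp of the input lands in the basin of $u_{\rm on}$.

In summary, the ideal switch is a stable state of the lossless line, and at
almost every admissible frequency it is the limit of true attractors of the
damped line. The input needed to hold it vanishes linearly with the damping,
with the coefficient \eqref{betac}, and no transmitting state can be held by an
input of smaller order.

\begin{thebibliography}{99}
\bibitem{olsen} O.H. Olsen, M.R. Samuelsen, Phys. Rev. B {\bf 34}, 3510 (1986).
\bibitem{geniet} F. Geniet, J. Leon, Phys. Rev. Lett. {\bf 89}, 134102 (2002).
\bibitem{KL} R. Khomeriki, J. Leon, {\it Bistability in sine-Gordon: the ideal
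switch}, arXiv:nlin/0505023.
\bibitem{scott} G. Costabile, R.D. Parmentier, B. Savo, D.W. McLaughlin,
A.C. Scott, Appl. Phys. Lett. {\bf 32}, 587 (1978).
\bibitem{chevriaux} D. Chevriaux, R. Khomeriki, J. Leon, Phys. Rev. B {\bf 73},
214516 (2006).
\bibitem{macias} J.E. Mac\'{\i}as-D\'{\i}az, A. Puri, {\it On the transmission
of binary bits in discrete Josephson-junction arrays}, arXiv:1112.0589.
\bibitem{tri} R. Khomeriki, J. Leon, {\it Tristability in the pendula chain},
arXiv:0810.3621.
\bibitem{susanto} H. Susanto, {\it Boundary driven waveguide arrays:
supratransmission and saddle-node bifurcation}, arXiv:0809.3861.
\bibitem{MP} C. Mu\~noz, J.M. Palacios, {\it Nonlinear stability of 2-solitons
of the sine-Gordon equation in the energy space}, arXiv:1801.09933.
\bibitem{rothos} V.M. Rothos, {\it Time-periodic solutions of a driven--damped
$\phi^4$ equation on bounded domains}, arXiv:2606.20614.
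\bibitem{laurent} C. Laurent, I. Rivas, {\it Periodic solutions for weakly
damped systems}, arXiv:2605.18321.
\bibitem{lomdahl} P.S. Lomdahl, M.R. Samuelsen, Phys. Rev. A {\bf 34}, 664
(1986).
\bibitem{haller} M. Cenedese, G. Haller, {\it Stability of forced-damped
response in mechanical systems from a Melnikov analysis}, arXiv:2005.00444.
\bibitem{kevrekidis} P.G. Kevrekidis, A. Saxena, A.R. Bishop, Phys. Rev. E
{\bf 64}, 026613 (2001).
\bibitem{byrd} P.F. Byrd, M.D. Friedman, {\it Handbook of Elliptic Integrals for
Engineers and Scientists} (Springer, 1971).
\bibitem{AMP} M.A. Alejo, C. Mu\~noz, J.M. Palacios, {\it On the variational
structure of breather solutions}, arXiv:1309.0625.
\bibitem{GLT} S. Gustafson, S. Le Coz, T.-P. Tsai, Appl. Math. Res. Express
{\bf 2017}, 431 (2017).
\bibitem{EFM} N. Ercolani, M.G. Forest, D.W. McLaughlin, Physica D {\bf 43}, 349
(1990).
\bibitem{deconinck} B. Deconinck, P. McGill, B.L. Segal, {\it The stability
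spectrum for elliptic solutions to the sine-Gordon equation}, arXiv:1705.04586.
\bibitem{haraux} A. Haraux, M.A. Jendoubi, Calc. Var. Partial Differential
Equations {\bf 9}, 95 (1999).
\bibitem{calleja} R. Calleja, A. Celletti, R. de la Llave, Nonlinearity
{\bf 30}, 3151 (2017).
\end{thebibliography}

\end{document}
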